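\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\M{\mathcal M}
\def\oM{\overline{\mathcal M}}
\def\IVC{\mathbb P\overline{\Omega}}
\def\DR{{\rm DR}}
\def\Aut{{\rm Aut}}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\Gm{\mathbb G_m}
\def\bb{\mathbf b}
\def\sa{\mathsf a}
\def\se{\mathsf e}
\def\sm{\mathsf m}
\def\sn{\mathsf n}
\def\sv{\mathsf v}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title[Integrals of $\eta$- and $\psi$-classes]{Integrals of $\eta$- and $\psi$-classes on twisted double ramification cycles and strata of differentials}
\author{Claude}
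\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costantini, Sauvaget and Schmitt computed the integral of a power of one $\psi$-class on a twisted double ramification cycle. We extend their result to all monomials in the $\psi$-classes, the $\kappa$-classes and the tautological class $\eta$. The answer is a vacuum expectation in the infinite wedge space, built from one operator given by Stirling's series.

A deformation of this operator computes the mixed integrals of $\eta$ and $\psi$ on the strata of $k$-differentials themselves, when the $\psi$-classes sit at poles or at zeros of order not divisible by $k$. In particular we obtain the top power of $\eta$ on every stratum of meromorphic differentials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compactified stratum of differentials carries the $\psi$-classes, which come from the curve, and the class $\eta$ of the line spanned by the differential. Both kinds of classes enter the formulas for volumes and Euler characteristics (\cite{Sau18}, \cite{CMZ22}).

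Integrals of $\psi$-classes on untwisted double ramification cycles were computed in \cite{BSSZ}. For twisted cycles, \cite{CSS} treats the powers of one $\psi$-class. Since then, the spin conjecture of that paper has been proved \cite{HPS}, and Euler characteristics of strata have been expressed as double ramification integrals \cite{CGMSS}. Operator formalisms have also been developed for twisted hierarchies \cite{BR} and for leaky Hurwitz numbers (\cite{CMR}, \cite{CMS}, \cite{HK}).

Less is known about $\eta$. The push-forwards of its powers from the double ramification locus are sums over stable graphs (\cite{CGHMS}, \cite{CH}). M\"oller and Prado \cite{MoPr} relate its top power on this locus to its top power on the stratum. On meromorphic strata, the top power is computed recursively in \cite{CMZ22}, with closed formulas in some cases of genus $0$ and $1$, and strata with simple poles are treated in \cite{Sau25}. The purpose of this paper is to give closed formulas for the integrals that mix $\eta$ with the $\psi$-classes.

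\subsection{Strata and double ramification cycles}
We work over $\mathbb C$, with rational Chow groups. Let $k\geq 1$, let $\chi=2g-2+n>0$, and let $a\in\ZZ^n$ have sum $|a|=k\chi$. The stratum $\M_g(a)\subset \M_{g,n}$ is defined by the condition $\omega_{\log}^{k}\simeq\cO(\sum a_ix_i)$. We write $\IVC_g(a)$ for its closure in a projectivized bundle of stable $k$-differentials with poles at the markings, and $\eta=c_1(\cO(-1))$.

The twisted double ramification cycle $\DR_g(a)$ is the push-forward to $\oM_{g,n}$ of a virtual class of dimension $\chi-1$ on a proper stack $Z_g(a)$ of rubber differentials (see Section~\ref{sec:rubber}). The class $\eta$ is defined on $Z_g(a)$ too. Integrals over $Z_g(a)$ are always taken against the virtual class. With $\cS(z)=\sinh(z/2)/(z/2)$, Theorem~1.1 of \cite{CSS} reads
\begin{equation}\label{eq:CSS}
\int_{Z_g(a)}\psi_1^{\chi-1}=[z^{2g}]\,\exp\left(\frac{a_1z\,\cS'(kz)}{\cS(kz)}\right)\frac{\prod_{i>1}\cS(a_iz)}{\cS(z)\,\cS(kz)^{\chi+1}}.
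\end{equation}

\subsection{The main formula}
On $\cF=\QQ[\![p_1,p_2,\ldots]\!]$, with $\deg p_m=m$, we set $\alpha_{-m}=p_m$ and $\alpha_m=m\,\partial/\partial p_m$ for $m>0$. The vacuum expectation $\langle X\rangle$ is the constant term of $X\cdot 1$. Let $w$ be an operator on $x^{1/2}\QQ(\!(x)\!)$ that sends each $x^j$ to $x^j$ plus higher powers. It acts on $\cF$ by its infinite exterior power, given on Schur functions by minors of any large size:
$$
{\textstyle\bigwedge} w:\ s_\nu\longmapsto\sum_\mu \det\left([x^{\mu_r-r+\frac12}]\,w\,x^{\nu_s-s+\frac12}\right)_{r,s}s_\mu .
$$
We extend scalars whenever parameters occur. With $B_m$ the Bernoulli polynomials, we define $W(\lambda)=\bigwedge w(\lambda)$, where
\begin{equation}\label{eq:w}
w(\lambda)\,x^j=x^j\exp\Bigg(\sum_{m\geq1}\frac{B_{m+1}(1+j/k)}{m(m+1)}\Big(\frac{k^2x^k}{\lambda}\Big)^m\Bigg).
\end{equation}

We assume that all $a_i$ are nonzero and put $\sa_i=\alpha_{a_i}/a_i$. This loses no information: the integrals computed below are polynomial in $a$ on the closed chambers of a hyperplane arrangement, so interpolation gives their values at $a_i=0$ (Proposition~\ref{prop:poly}).

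Let $X$ be a word containing each $\sa_i$ once, whose other letters have the form $W(\mu)^{\pm1}$. Let $X_B$ be obtained by deleting the $\sa_i$ with $i\notin B$. The connected expectation is the sum over set partitions of $\{1,\ldots,n\}$
$$
\langle X\rangle^\circ=\sum_{\{B_1,\ldots,B_r\}}(-1)^{r-1}(r-1)!\,\langle X_{B_1}\rangle\cdots\langle X_{B_r}\rangle .
$$
Only the letters $\sa_i$ can lower the degree, so this is a finite expression in the minors of $w^{\pm 1}$. For an ordering $\sigma=(\sigma_1,\ldots,\sigma_N)$ of a finite set we put
$$
D_\sigma=(\lambda_{\sigma_1}-\lambda_{\sigma_2})(\lambda_{\sigma_2}-\lambda_{\sigma_3})\cdots(\lambda_{\sigma_{N-1}}-\lambda_{\sigma_N}).
$$

\begin{theorem}\label{th:main}
For an ordering $\sigma$ of $\{0,1,\ldots,n\}$, form the word $X_\sigma$ by replacing $0$ with $W(\lambda_0)$, each $i$ to the left of $0$ with $W(\lambda_i)\sa_iW(\lambda_i)^{-1}$, and each $i$ to the right of $0$ with $\sa_i$. Then
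\begin{equation}\label{eq:main}
\int_{Z_g(a)}\frac1{\lambda_0+\eta}\prod_{i=1}^n\frac1{\lambda_i+a_i\psi_i}=\sum_\sigma\frac{\langle X_\sigma\rangle^\circ}{D_\sigma}.
\end{equation}
\end{theorem}

The theorem computes every monomial $\eta^u\psi_1^{e_1}\cdots\psi_n^{e_n}$. The case $u=0$ is the subject of a question in \cite[\S1.5]{CSS}. Our main interest is in $u>0$, where the integrals are only piecewise polynomial in $a$. The same section of \cite{CSS} asks for an operator behind \eqref{eq:CSS}. We will see that it is $W\alpha_{a_1}W^{-1}$.

\subsection{Refinement by levels}
The class $\eta$ is attached to the top level of a degenerate differential. It is the first of $\chi$ classes $\eta_1,\ldots,\eta_\chi$, where $\eta_j$ is attached to the level containing the $j$-th unit of Euler characteristic, counted from the top. The differences $\eta_{j+1}-\eta_j$ are boundary divisors, and we show in Lemma~\ref{lem:relations} that
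\begin{equation}\label{eq:kappa}
k^m\kappa_m=\eta_1^m+\cdots+\eta_\chi^m .
\end{equation}

To compute with these classes, we allow letters $\Pi_j$ in a word. Give each letter $W^{\pm1}$ its own variable, so that the connected expectation is a polynomial in the inverses of these variables. The letter $\Pi_j$ deletes the monomials that have degree less than $j$ in the inverse variables of the letters to its right. The variables are specialized afterwards.

\begin{theorem}\label{th:levels}
Set $(\xi_i,O_i)=(a_i\psi_i,\sa_i)$ for $1\leq i\leq n$, and $(\xi_{n+j},O_{n+j})=(\eta_j,\Pi_j)$ for $1\leq j\leq\chi$. Let $M_s=W(\lambda_s)O_sW(\lambda_s)^{-1}$. If $\{1,\ldots,n\}\subset P\subset\{1,\ldots,n+\chi\}$, then
$$
\int_{Z_g(a)}\prod_{s\in P}\frac1{\lambda_s+\xi_s}=-\sum_\sigma\frac{\langle M_{\sigma_1}\cdots M_{\sigma_{|P|}}\rangle^\circ}{D_\sigma},
$$
where $\sigma$ runs over the orderings of $P$.
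\end{theorem}

By \eqref{eq:kappa}, this covers all monomials in $\eta$, the $\psi$-classes and the $\kappa$-classes.

\subsection{Passing to the strata}
The boundary components of $Z_g(a)$ contribute to integrals involving $\eta$. We remove their contribution by deforming $W$. Let
$$
\nu_h=\int_{\IVC_h(2h-1)}(-\eta)^{2h-1},
$$
the integral being over the minimal stratum of abelian differentials of genus $h$. By \cite[Theorem 1.6]{Sau18}, with the signs of \cite[\S6.2]{CSS}, these numbers are determined by
\begin{equation}\label{eq:nu}
[z^{2g}]\Big(1+\sum_{h\geq1}(2h-1)\nu_hz^{2h}\Big)^{2g}=B_{2g}(1/2),\qquad g\geq1.
\end{equation}
We regard series in $x$ as functions of $t=1/(k^2x^k)$ and set
$$
\tau(t)=\sum_{h\geq1}\nu_hk^{-2h}t^{1-2h},\qquad \varphi(t)=t-\tau(t),\qquad \tilde t=t\,\varphi'(t).
$$
We define $\widetilde W(\lambda)=\bigwedge\widetilde w(\lambda)$ by the formal Laplace expansion, at the critical point $s=t$, of
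\begin{equation}\label{eq:wtilde}
(\widetilde w(\lambda)f)(t)=\sqrt{\frac{\lambda t}{2\pi}\frac{d\tilde t}{dt}}\int e^{\lambda\left(\tilde t\log(s/t)-\varphi(s)+\varphi(t)\right)}\,e^{\tau(t)-\tau(s)}f(s)\,\frac{ds}s .
\end{equation}
If $\tau$ is replaced by $0$, this is Euler's integral for the $\Gamma$-function, and Stirling's series gives back \eqref{eq:w}.

\begin{theorem}\label{th:strata}
Assume that $a\notin k\ZZ_{>0}^n$. Let $e\in\ZZ_{\geq0}^n$ satisfy $|e|\leq\chi-1$, and $e_i=0$ whenever $a_i\in k\ZZ_{>0}$. Then
$$
\int_{\IVC_g(a)}(-\eta)^{\chi-1-|e|}\prod_{i=1}^n(-a_i\psi_i)^{e_i}
$$
is the coefficient of $\prod_{i\geq 1}\lambda_i^{-e_i-1}$ in the right-hand side of \eqref{eq:main}, taken with $\lambda_0=1$ and with $\widetilde W$ in place of $W$.
\end{theorem}

The restriction on $e$ is the one under which \cite{CSS} identify $\psi$-integrals on $\DR_g(a)$ with those on the stratum.

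\subsection{Applications}
Top powers of $\eta$ on meromorphic strata are singled out in \cite[\S6.2]{CSS} as difficult to compute. They are matrix coefficients of $\widetilde W(1)$.

\begin{corollary}\label{cor:top}
If $a\notin k\ZZ_{>0}^n$ has $r$ negative entries, then
$$
\int_{\IVC_g(a)}(-\eta)^{\chi-1}=(-1)^r\Big\langle\prod_{a_i>0}\sa_i\cdot\widetilde W(1)\cdot\prod_{a_i<0}\sa_i\Big\rangle^\circ .
$$
For $k=1$ and $a=(2g+m,-m)$ with $m\geq1$, this number equals
$$
\frac{1}{m^2(2g+m)}\,[y^{-1}]\ e^{(2g+m)\Psi(y+\frac12)}\Bigg(\prod_{i=1}^m\frac1{y-i+\frac12}-\prod_{i=1}^m\frac1{y+i-\frac12}\Bigg),
$$
where $\Psi=\Gamma'/\Gamma$ is expanded at $y=\infty$.
\end{corollary}

For $a=(3,-1)$, $(5,-1)$ and $(6,-2)$ we obtain $1/8$, $23/1152$ and $21/20$. These agree with the values computed recursively in \cite[\S10]{CMZ22}.

\subsection{Outlook and open questions}
On the double ramification cycle our formulas carry no restriction on the monomial. On the strata they do, and we have not been able to remove it. A $\psi$-class at a zero of order divisible by $k$ allows non-minimal holomorphic strata to contribute in the proof of Proposition~\ref{prop:star}.

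\begin{question}
Is there a formula like that of Theorem~\ref{th:strata} for all $e$, and for holomorphic strata?
\end{question}

\begin{question}
For odd $k$ and $a$, are the integrals weighted by spin parity obtained by letting $w$ act on neutral fermions?
\end{question}

\subsection{Organization of the paper}
Section~\ref{sec:rubber} introduces rubber differentials. In Section~\ref{sec:splitting} we reduce all integrals to a single generating operator $V$. The method is a twisted form of the rubber calculus \cite{MaPa}. The sums over orderings follow the pattern of \cite[Theorem 2]{BSSZ} and of the matrix resolvent formulas of \cite{BDY}. In Section~\ref{sec:identities} we prove that $V=W$, using \eqref{eq:CSS} as an input. Section~\ref{sec:strata} treats the strata, and the appendix treats polynomiality.

\section{Double ramification cycles and rubber differentials}\label{sec:rubber}

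\subsection{Level graphs}
We need disconnected curves. A \emph{type} $\bb$ is a nonempty finite collection of triples $(g_c,n_c,b_c)$ with $\chi_c=2g_c-2+n_c>0$, $b_c\in\ZZ^{n_c}$ and $|b_c|=k\chi_c$. We put $\chi(\bb)=\sum\chi_c$.

A \emph{level graph} of type $\bb$ consists of a stable graph for each $c$, an integer twist at each half-edge, and a surjection from all the vertices to a set of levels $\{1,\ldots,L\}$, numbered from the top. We require that:
\begin{itemize}
\item the twist at a leg $h$ is $b_h$, and the twists at a vertex $v$ sum to $k\chi_v$;
\item an edge within a level (a \emph{horizontal} edge) has twist $0$ at both ends;
\item any other edge $e$ has twist $I_e>0$ at its upper end and $-I_e$ at its lower end.
\end{itemize}
There are finitely many level graphs of a given type. A \emph{cut} $\Delta$ is a level graph with two levels and no horizontal edge. Its upper and lower levels define types $\Delta^+$ and $\Delta^-$. Each of the $L-1$ level passages of a level graph gives a cut, by contracting the edges that do not cross it. These cuts are distinct, since $\chi(\Delta^+)$ increases strictly along them.

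\subsection{Rubber differentials}
Fix a positive integer $\ell$ divisible by all the $I_e$ that occur; the integrals do not depend on it. Let $\cR_\bb$ be the stack of stable log curves with a piecewise linear \emph{depth} function $\beta$, as in \cite{MW} and \cite{CGHMS}. The slopes of $\beta$ on edges are the twists of a level graph of type $\bb$. Its values at the vertices are totally ordered, are divisible by $\ell$, and have minimum $0$.

We use the following local description. Let $N_e$ be the line bundle with section that cuts out the node $e$ in the moduli space of curves. Near a given level graph, $\cR_\bb$ parametrizes a curve, line bundles with section $T_1,\ldots,T_{L-1}$, and isomorphisms
\begin{equation}\label{eq:local}
N_e\simeq\bigotimes_{p\text{ crossed by }e}T_p^{\,\ell/I_e}
\end{equation}
for the non-horizontal edges. Thus $\cR_\bb$ is smooth. The $\ell$-th power of the section of $T_p$ defines a Cartier divisor $\delta_\Delta$, where $\Delta$ is the cut at the $p$-th passage.

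The line bundle $\cL=\omega_{\log}^k(-\sum b_hx_h)\otimes\cO(-\beta)$ has multidegree zero on the universal curve $\pi$. Let $\mathfrak P_\bb$ be the relative Picard stack of multidegree zero, rigidified by the scalars $\Gm$. Let $Z_\bb$ be the pull-back of its zero section along $\cL$. It parametrizes line bundles $\cN$ on the base with an isomorphism $\pi^*\cN\simeq\cL$. The zero section is a torus torsor followed by a regular embedding, so we can put $[Z_\bb]^{\rm vir}=0^![\cR_\bb]$. This class has dimension $\chi(\bb)-1$. We define
$$
\eta=c_1(\cN),\qquad \eta_j=\eta+\sum_{\chi(\Delta^+)<j}\delta_\Delta .
$$

For a connected type we write $Z_g(a)$. It is proper \cite{MW}, and its virtual class pushes forward to $\DR_g(a)$ \cite{BHPSS}. The map $\cO(-\beta)\to\cO$ is nonzero exactly on the top level. It identifies $\cN$ with a line of stable $k$-differentials, so $\eta$ is the pull-back of $c_1(\cO(-1))$.

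\begin{lemma}\label{lem:product}
The stack $Z_\bb$ is proper. If $F_c$ is a polynomial in the $\psi$-classes of the component $c$, then
$$
\int_{Z_\bb}\frac{\prod_cF_c}{\lambda+\eta}=\prod_c\int_{Z_{g_c}(b_c)}\frac{F_c}{\lambda+\eta}.
$$
In particular, integrals of $\psi$-classes alone vanish on disconnected types.
\end{lemma}

\begin{proof}
Suppose that there are $r$ components. The depths $d_c$ of their highest vertices define a map to $\mathcal U=[(\mathbb A^r\setminus0)/\Gm^r]$. The morphism $\cR_\bb\to\mathcal U\times\prod\cR_{b_c}$ is given by a subdivision and a root construction, so it is proper and birational. The homogeneous coordinates make $\mathbb P(\bigoplus\cN_c)$ a $\Gm^{r-1}$-torsor over $\mathcal U\times\prod Z_{g_c}(b_c)$. Its base change to $\cR_\bb$ parametrizes line bundles $\cN$ with isomorphisms $\cN\simeq\cN_c(-d_c)$ for all $c$, so it is $Z_\bb$.

Gysin maps commute with flat pull-back and proper push-forward. Hence $[Z_\bb]^{\rm vir}$ pushes forward to the pull-back of $\prod[Z_{g_c}(b_c)]^{\rm vir}$ to the projective bundle. As $\cN=\cO(-1)$, the formula is the Segre class formula for $\bigoplus\cN_c$. The last claim is its coefficient of $\lambda^{-1}$.
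\end{proof}

\begin{lemma}\label{lem:relations}
For each leg $h$ we have $b_h\psi_h=\eta+\sum_{h\in\Delta^-}\delta_\Delta$ on $Z_\bb$. Moreover, \eqref{eq:kappa} holds on $Z_g(a)$.
\end{lemma}

\begin{proof}
The first relation is the restriction of $\pi^*\cN\simeq\cL$ to $x_h$.

For the second, let $K=c_1(\omega_{\log})$. Since $kK=\eta+\beta+\sum a_ix_i$ and $Kx_i=0$, we have $k^m\kappa_m=\pi_*(K(\eta+\beta)^m)$. Subdivide each edge at the levels that it crosses. Put $\delta_j=\eta_{j+1}-\eta_j$. Then $\beta=\sum\beta_j$, where $\beta_j$ equals $0$ above the passage with $\chi(\Delta^+)=j$ and equals $\delta_j$ below it. For $i\leq j$, the divisors $\delta_i-\beta_i$ and $\beta_j$ meet only in nodes, where $K$ vanishes. So $K\beta_i\beta_j=K\delta_i\beta_j$, and therefore
$$
K(\eta+\beta)^m=K\Big(\eta_1^m+\sum_{j=1}^{\chi-1}\beta_j\,\frac{\eta_{j+1}^m-\eta_j^m}{\eta_{j+1}-\eta_j}\Big).
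$$
We conclude using $\pi_*K=\chi$ and $\pi_*(K\beta_j)=(\chi-j)\delta_j$.
\end{proof}

\section{Splitting formulas}\label{sec:splitting}

\subsection{Splitting along a cut}
Let $\Delta$ be a cut. We define a restriction $F\mapsto F|_\Delta$ to $Z_{\Delta^+}\times Z_{\Delta^-}$ as follows. It preserves the $\psi$-classes. It sends $\eta_1,\ldots,\eta_{\chi(\bb)}$ to the classes $\eta_j$ of $\Delta^+$ followed by those of $\Delta^-$. For $\Delta'\neq\Delta$, it sends $\delta_{\Delta'}$ to the sum of the divisors of the cuts of $\Delta^\pm$ that induce $\Delta'$. Related splitting formulas are proved in \cite{CMR} and \cite{Spe25}.

\begin{proposition}\label{prop:split}
For any polynomial $F$ in these classes,
$$
\int_{Z_\bb}\delta_\Delta\, F=\frac{\prod_eI_e}{|\Aut(\Delta)|}\int_{Z_{\Delta^+}\times Z_{\Delta^-}}F|_\Delta .
$$
\end{proposition}

\begin{proof}
Let $E$ be the set of edges of $\Delta$. Let $\mathcal D$ be the cover of the reduced divisor of $\delta_\Delta$ on which the cut is identified with $\Delta$. Then $\delta_\Delta$ is the push-forward of $\ell\,[\mathcal D]/|\Aut(\Delta)|$.

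Cutting the curve gives a map $\mathcal D\to\cR_{\Delta^+}\times\cR_{\Delta^-}$. It forgets the line bundle $T_p$ of the cut and the isomorphisms \eqref{eq:local} for $e\in E$. It is therefore a torsor under the group stack $G'=[\Gm^E/\Gm]$, where $\Gm$ acts with weights $\ell/I_e$. Restriction of line bundles gives a smooth map $\mathfrak P_\bb\to\mathfrak P_{\Delta^+}\times\mathfrak P_{\Delta^-}$ over $\mathcal D$. Its kernel $G=[\Gm^E/\Gm]$, with weights $1$, records the gluings at the nodes in $E$.

We compute $0^![\mathcal D]$ in two steps. Pulling back the zero section of $\mathfrak P_{\Delta^+}\times\mathfrak P_{\Delta^-}$ gives a $G'$-torsor $\mathcal D'$ over $Z_{\Delta^+}\times Z_{\Delta^-}$, with the flat pull-back of the product of the virtual classes. It remains to take the fiber of $\mathcal D'\to G$ over the identity.

Multiplying \eqref{eq:local} by a scalar $u_e$ changes the gluing of $\cO(-\beta)$ at $e$ by $u_e^{I_e}$. So $\mathcal D'\to G$ is equivariant for the homomorphism $G'\to G$ given by $u_e\mapsto u_e^{I_e}$ on $\Gm^E$ and by $u\mapsto u^\ell$ on $\Gm$. This homomorphism is proper and \'etale of degree $\prod I_e/\ell$. Hence the fiber is proper and \'etale of that degree over $Z_{\Delta^+}\times Z_{\Delta^-}$, and $0^![\mathcal D]$ is the pull-back of the virtual class. The classes restrict as stated, because the depth on the lower part differs from $\beta$ by the depth of its highest level.
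\end{proof}

\subsection{An identity of triangular matrices}
A product of divisors $\delta_\Delta$ vanishes unless all the cuts come from one level graph. The quotient of the power series ring in $\eta$ and the $\delta_\Delta$ by these monomials embeds in a product of power series rings, one for each level graph. So we may check identities on one level graph at a time.

Fix a graph with $L$ levels, and let $d_1,\ldots,d_{L-1}$ be the variables of its passages. Put $\theta_l=\eta+d_1+\cdots+d_{l-1}$ and $d_0=1$. By Lemma~\ref{lem:relations}, each class $\xi_s$ of Theorem~\ref{th:levels} becomes $\theta_{l(s)}$ for a level $l(s)$. We use lower triangular matrices indexed by $\{0,\ldots,L\}$. Let $\se_s$ be diagonal, with $p$-th entry $1$ for $p\geq l(s)$ and $0$ otherwise. Let $\sv(\lambda)$ be unipotent, with
$$
\sv(\lambda)_{qp}=\frac{d_p}{\lambda+\theta_{p+1}}\qquad(q>p).
$$
We set $\sm_s=\sv(\lambda_s)\,\se_s\,\sv(\lambda_s)^{-1}$.

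\begin{lemma}\label{lem:matrix}
For every nonempty set $P$ of indices,
\begin{equation}\label{eq:matrix}
\prod_{s\in P}\frac1{\lambda_s+\xi_s}=-\sum_\sigma\frac{(\sm_{\sigma_1}\cdots\sm_{\sigma_{|P|}})_{L0}}{D_\sigma}.
\end{equation}
The right-hand side is unchanged if scalar matrices are added to the $\sm_s$.
\end{lemma}

\begin{proof}
For a nonempty $A\subset P$, let $(\sn_A)_{qp}$ be $d_p$ if $p<l(s)\leq q$ for all $s\in A$, and $0$ otherwise. Put $\phi_A=\sn_A/\prod_{s\in A}(\lambda_s+\xi_s)$. For $p<l(s)\leq q$ we have
$$
(\sn_s\sv(\lambda))_{qp}=d_p+\sum_{p<r<l(s)}\frac{d_rd_p}{\lambda+\theta_{p+1}}=(\lambda+\xi_s)\,\sv(\lambda)_{qp},
$$
and the other entries vanish. Thus $[\se_s,\sv(\lambda_s)]=\phi_s\sv(\lambda_s)$, that is, $\sm_s=\se_s-\phi_s$.

Define $\sm_A=-\phi_A$ for $|A|\geq2$. We claim that for $s\neq t$ in $P$,
\begin{equation}\label{eq:rec}
(\lambda_s-\lambda_t)\,\sm_P=\sum_{\substack{A\sqcup B=P\\ s\in A,\ t\in B}}[\sm_A,\sm_B].
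\end{equation}
We may assume that $l(s)\leq l(t)$. Then $\sn_A\sn_B=0$, while $\sn_B\sn_A=\sn_P\sum d_r$, the sum being over $\max l(A)\leq r<\min l(B)$. Each $r$ with $l(s)\leq r<l(t)$ occurs for exactly one pair $(A,B)$. Hence $\sum[\phi_A,\phi_B]=(\xi_s-\xi_t)\phi_P$. Since $[\se_s,\sn_B]=\sn_{B\cup\{s\}}$, the terms containing $\se_s$ or $\se_t$ contribute $(\lambda_t+\xi_t-\lambda_s-\xi_s)\phi_P$. This proves \eqref{eq:rec}.

The matrices $\sum_\sigma\sm_{\sigma_1}\cdots\sm_{\sigma_{|P|}}/D_\sigma$ also satisfy \eqref{eq:rec}. Indeed, $\pm(\lambda_s-\lambda_t)$ is the sum of the factors of $D_\sigma$ between $s$ and $t$, and cancelling one factor splits the word in two. By induction these matrices equal $\sm_P$, and the entry $(L,0)$ gives \eqref{eq:matrix}. For $|P|\geq2$ the recursion writes them as iterated commutators, so adding scalars has no effect. For $|P|=1$ it has no effect because $L\neq0$.
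\end{proof}

\subsection{Reduction to one operator}
Using normal ordering, we define
\begin{equation}\label{eq:V}
V(\lambda)=\ :\!\exp\Bigg(\sum_{g,n}\frac1{n!}\sum_{b\in(\ZZ\setminus0)^n}\alpha_{-b_1}\cdots\alpha_{-b_n}\int_{Z_g(b)}\frac1{\lambda+\eta}\Bigg)\!:
\end{equation}
where the sum is over connected types. By Lemma~\ref{lem:product}, $V-1$ is the generating series of the same integrals over all types with nonzero twists. Its coefficient of $\lambda^{-m}$ collects the types with $\chi(\bb)=m$, and raises the degree by $km$.

\begin{proposition}\label{prop:reduction}
Theorems~\ref{th:main} and~\ref{th:levels} hold with $V$ in place of $W$.
\end{proposition}

\begin{proof}
For $i\leq n$, let $\se_i'=\se_i$ if $a_i>0$ and $\se_i'=\se_i-1$ if $a_i<0$. Consider a word $\mathsf x$ in matrices $\sv(\mu)^{\pm1}$ that contains each $\se_i'$ once. Let $X$ be obtained by replacing $\sv$ with $V$ and $\se_i'$ with $\sa_i$. We claim that
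\begin{equation}\label{eq:wick}
\int_{Z_g(a)}\mathsf x_{L0}=\langle X\rangle^\circ .
\end{equation}

Assume first that no inverses occur. A term of $\mathsf x_{L0}$ divides the levels into consecutive blocks, possibly empty. There is one block for each letter $\sv(\mu)$, and the top block belongs to the rightmost letter. The term is the product of the distinct divisors that separate the blocks and of a factor $1/(\mu+\theta_l)$ for each nonempty block, where $l$ is its top level. So $\mathsf x_{L0}$ defines a class, given by a sum over chains of cuts.

We integrate it by Proposition~\ref{prop:split} and Lemma~\ref{lem:product}. The result is a sum over connected graphs with nonzero twists and legs $a$. Each vertex $v$ is assigned to a letter $\sv(\mu_v)$, and the upper end of each edge lies strictly to the right of its lower end. The weight of a graph is
$$
\frac{\prod_eI_e}{|\Aut|}\prod_v\int_{Z_v}\frac1{\mu_v+\eta}.
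$$
If $a_i>0$, the letter $\se_i'$ forces the leg $i$ to lie to its right. If $a_i<0$, it forces the leg to lie to its left and contributes a sign.

Since $[\alpha_m,\alpha_{-m}]=m$, Wick's theorem expresses $\langle X\rangle$ as the same sum over graphs that need not be connected. Here a contraction of two letters $\sa_i$ counts as a separate component. Every component contains a leg because $k>0$, and the weights are multiplicative. So $\langle X\rangle^\circ$ is the sum over connected graphs, which proves \eqref{eq:wick} in this case. Now raise the letters $\sv(\mu)$ and $V(\mu)$ to integer powers. By unipotence, both sides of \eqref{eq:wick} are polynomial in the exponents. Hence \eqref{eq:wick} holds with inverses too.

A letter $\se_{n+j}$ keeps the terms in which the vertices to its right have total Euler characteristic at least $j$. A vertex contributes a multiple of $\mu_v^{-\chi_v}$, so this is the effect of $\Pi_j$. Theorem~\ref{th:levels} for $V$ now follows from Lemma~\ref{lem:matrix}.

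For Theorem~\ref{th:main}, apply Lemma~\ref{lem:matrix} to the indices $0,\ldots,n$, with $\xi_0=\eta$ and $l(0)=1$. With $E_{00}$ the elementary matrix, $\sm_0-1=-\sv(\lambda_0)E_{00}$. To the right of $E_{00}$ only the entries $(0,0)$ matter. So we may delete the letters $\sv^{\pm1}$ there, and then delete $E_{00}$ itself. We conclude by \eqref{eq:wick}.
\end{proof}

\section{Identities satisfied by \texorpdfstring{$V$}{V}}\label{sec:identities}

We show that $V$ and $W$ conjugate the operators $\alpha_a$ in the same way. In this section $a$ is a single nonzero integer. We use the operators of \cite[\S2]{OP}, in their bosonic form:
$$
\cE_r(z)=\frac1{z\cS(z)}\sum_{m\geq0}\frac{z^m}{m!}\sum_{\substack{b_1+\cdots+b_m=r\\ b_i\neq0}}\ \prod_{i=1}^m\cS(b_iz)\ :\!\alpha_{b_1}\cdots\alpha_{b_m}\!:\ .
$$
Under the boson--fermion correspondence, $\alpha_a$ is the second quantization of multiplication by $x^{-a}$. Up to an additive scalar, $\cE_r(z)$ is that of $x^j\mapsto e^{z(j-r/2)}x^{j-r}$. Conjugation by $\bigwedge w$ corresponds to conjugation by $w$, again up to an additive scalar.

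\begin{lemma}\label{lem:A}
We have $V(\lambda)\alpha_aV(\lambda)^{-1}=A_a$, where
$$
A_a=\sum_{\chi\geq0}\Big(-\frac a\lambda\Big)^\chi[z^\chi]\ \exp\left(\frac{az\,\cS'(kz)}{\cS(kz)}\right)\frac{\cE_{a-k\chi}(z)}{\cS(kz)^{\chi+1}}.
$$
\end{lemma}

\begin{proof}
For a leg $h$ of twist $a$, Lemma~\ref{lem:relations} gives
\begin{equation}\label{eq:rubber}
\frac{\lambda+a\psi_h}{\lambda+\eta}=1+\sum_{h\in\Delta^-}\frac{\delta_\Delta}{\lambda+\eta}.
\end{equation}
Divide by $\lambda+a\psi_h$, integrate, and sum over all types with such a distinguished leg. The left-hand side gives $\partial V/\partial\alpha_{-a}=\frac1a[\alpha_a,V]$. On the right-hand side, the part containing $h$ carries only $\psi$-classes, so it is connected by Lemma~\ref{lem:product}. Proposition~\ref{prop:split} and Wick's theorem give $\Phi+\Phi\,(V-1)$, where
$$
\Phi=\sum_{g,m}\frac1{m!}\sum_{b\in(\ZZ\setminus0)^m}:\!\alpha_{-b_1}\cdots\alpha_{-b_m}\!:\int_{Z_g(a,b)}\frac1{\lambda+a\psi_1}.
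$$
Thus $V\alpha_aV^{-1}=\alpha_a-a\Phi$. The operator $\alpha_a$ is the term $\chi=0$ of $A_a$. By \eqref{eq:CSS}, with $2g=\chi+1-m$, the operator $-a\Phi$ is the sum of the other terms.
\end{proof}

\begin{proposition}\label{prop:VW}
We have $V(\lambda)=W(\lambda)$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: $A_a-W\alpha_aW^{-1}$ is a scalar. Up to a scalar, $A_a$ is the second quantization of the operator $m_a$ obtained by replacing $\cE_r(z)$ with its action on $x^j$. The substitution $\zeta=(1-e^{-kz})/k$ in a residue gives, for any power series $f$,
$$
[z^\chi]\ f(z)\,\frac{e^{k\chi z/2}}{\cS(kz)^{\chi+1}}=[\zeta^\chi]\ f(z)\,e^{kz/2}.
$$
So the sum over $\chi$ evaluates a series at $\zeta=-ax^k/\lambda$. Put $c=\lambda/k^2$, $y=cx^{-k}$ and $\mu=a/k$. At this value of $\zeta$ we have $e^{-kz}=1+\mu/y$, and
\begin{align*}
m_ax^j&=x^{j-a}\exp\Big(\frac{az}{e^{kz}-1}-\mu+\big(j+\tfrac k2\big)z\Big)\\
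&=x^{j-a}e^{-\mu}\,(1+\mu/y)^{y+\mu-j/k-1/2}.
\end{align*}
Let $G(y)=\sqrt{2\pi}\,y^{y-1/2}e^{-y}$. The last formula and Stirling's series say that, as expansions at $y=\infty$,
$$
(m_af)(y)=c^{-\mu}\,\frac{G(y+\mu)}{G(y)}f(y+\mu),\qquad w\,y^{-u}=\frac{\Gamma(y-u)}{G(y)}.
$$
Hence $m_aw\,y^{-u}=c^{-\mu}w\,y^{\mu-u}$. Since $x^{-a}=c^{-\mu}y^\mu$, this means $m_a=wx^{-a}w^{-1}$.

\textbf{Step 2}: the scalar is zero. We show that both operators solve
\begin{equation}\label{eq:string}
[\alpha_k,X]=k\,\delta_{a,-k}-\frac{ka}\lambda X .
\end{equation}
For $A_a$ this follows from $[\alpha_k,\cE_r(z)]=kz\,\cS(kz)\,\cE_{r+k}(z)$. Next, the equation $\Gamma(y-u+1)=(y-u)\Gamma(y-u)$ gives $w^{-1}x^{-k}w=x^{-k}+\frac k\lambda x\partial_x$. So $W^{-1}\alpha_kW$ equals $\alpha_k+\frac k\lambda H$ up to a scalar, where $H$ is the degree operator. As $[H,\alpha_a]=-a\alpha_a$, the operator $W\alpha_aW^{-1}$ solves \eqref{eq:string}. Two solutions that differ by a scalar are equal, because $a\neq0$.

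\textbf{Step 3}. By Lemma~\ref{lem:A} and the first two steps, $W^{-1}V$ commutes with all the $\alpha_a$. It is therefore a scalar, and its vacuum expectation is $1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:levels}]
Combine Propositions~\ref{prop:reduction} and~\ref{prop:VW}.
\end{proof}

\section{Integrals on strata of \texorpdfstring{$k$}{k}-differentials}\label{sec:strata}

For $h\geq1$ we put $b_h=-k(2h-1)$ and $\gamma_h=(2h-1)k^{2h-1}\nu_h$. For $\mathbf h=(h_1,\ldots,h_m)$ we write $b_{\mathbf h}=(b_{h_1},\ldots,b_{h_m})$. The geometric step is the following comparison. For the top power of $\eta$, a comparison in terms of other graphs is given in \cite{MoPr}.

\begin{proposition}\label{prop:star}
Let $a\notin k\ZZ_{>0}^n$, with zero entries allowed. Let $F$ be a polynomial in those $\psi_i$ for which $a_i\notin k\ZZ_{>0}$. Then, omitting unstable terms,
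$$
\int_{Z_g(a)}\frac F{1+\eta}=\sum_{m\geq0}\frac1{m!}\sum_{\mathbf h\in\ZZ_{>0}^m}\int_{\IVC_{g-|\mathbf h|}(a,b_{\mathbf h})}\frac F{1+\eta}\prod_{i=1}^m\gamma_{h_i}(1+b_{h_i}\psi_{n+i}).
$$
\end{proposition}

The stack $Z_g(a)$ may have components of excess dimension. We first pass to a coarser model that has none.

\subsection{Clusters}
A \emph{cluster} of a connected level graph is a connected component of the subgraph spanned by the top $l$ levels, for some $l$. Under inclusion the clusters form a tree, whose root is the whole graph. Let $c(u)$ be the number of children of the cluster $u$. We say that a vertex \emph{belongs} to the smallest cluster containing it. The vertices belonging to $u$ lie on one level $l$, and we write $\theta_u=\theta_l$.

Remembering only the tree of clusters gives a coarser simplicial cone decomposition. The coordinates of a cone are the differences of depth between each cluster and its parent, together with the lengths of the horizontal edges. We obtain a smooth stack $\cR'$, described by \eqref{eq:local} with one line bundle $T$ for each edge of the tree, and a proper birational map $\rho:\cR_a\to\cR'$. Define $Z'\subset\cR'$ and its virtual class as before, with $\beta$ normalized to vanish at the root. Then $[Z_g(a)]^{\rm vir}=\rho^![Z']^{\rm vir}$. The class $\eta_\chi$ descends to $Z'$, and on each cone the $\theta_u$ differ from it by linear functions. So the piecewise power series
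$$
Q=\prod_u(1+\theta_u)^{c(u)-1}
$$
defines a class on $Z'$.

\begin{lemma}\label{lem:Q}
For any cycle $\gamma$ on $Z'$ we have $\rho_*\big((1+\eta)^{-1}\cap\rho^!\gamma\big)=Q\cap\gamma$.
\end{lemma}

\begin{proof}
By Brion's formula for a subdivision \cite{Bri}, the push-forward of $(1+\eta)^{-1}$ is given on each cone by
$$
\prod_{u\neq{\rm root}}(\theta_{{\rm parent}(u)}-\theta_u)\sum\frac1{(1+\theta_{u_1})(\theta_{u_2}-\theta_{u_1})\cdots(\theta_{u_N}-\theta_{u_{N-1}})}.
$$
The sum is over the orderings of the clusters in which children precede parents. Greene's identity \cite{Gre} states that, for a connected planar poset with M\"obius function $\mu$, the sum of $\prod(\theta_{u_{i+1}}-\theta_{u_i})^{-1}$ over all linear extensions equals $\prod_{u<v}(\theta_v-\theta_u)^{\mu(u,v)}$. Apply it to the tree with a least element $o$ adjoined, and put $\theta_o=-1$. We have $\mu(o,u)=c(u)-1$, and all other intervals are chains. The result is $Q$.
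\end{proof}

A point of $Z_g(a)$ gives a \emph{twisted differential}: a $k$-differential on each component, with orders prescribed by the twists, and with matching leading coefficients at horizontal nodes. It is defined up to one scalar for each level. A point of $Z'$ gives the same data up to one scalar for each cluster. In both cases the remaining choice is finite, because the gluing at a non-horizontal node prescribes the $I_e$-th power of \eqref{eq:local}.

\begin{lemma}\label{lem:closure}
For any $a$, let $Y\subset Z'$ be the closure of a component of $\M_g(a)$ of maximal dimension. Let $\overline Y$ be the closure of this component in $\IVC_g(a)$. Then $\int_YFQ=\int_{\overline Y}F/(1+\eta)$ for every polynomial $F$ in the $\psi$-classes.
\end{lemma}

\begin{proof}
Let $\widetilde Y$ be the closure in $Z_g(a)$. By Lemma~\ref{lem:Q}, it suffices to show that $\rho^![Y]=[\widetilde Y]$. This holds if the boundary points of $\rho^{-1}(Y)$ form a set of dimension less than $\dim Y$.

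The points of $\widetilde Y$ satisfy the global $k$-residue condition \cite{BCGGM}. This condition says that, on a suitable cyclic cover, certain sums of residues vanish. Each sum is attached to a connected component of the preimage of a cluster. It only involves residues over vertices that belong to the parent of this cluster. So the condition depends only on the tree of clusters, and it is preserved when the clusters are rescaled separately. Since $\widetilde Y$ surjects onto $Y$, every point of $\rho^{-1}(Y)$ satisfies it.

By \cite{LMS} and \cite{CMZarea}, a twisted differential on a singular curve that satisfies this condition underlies a boundary point of the space of multi-scale $k$-differentials. That boundary has dimension less than $\dim Y$. We conclude by the finiteness noted above.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
\textbf{Step 1}: the components of $Z'$. Call a vertex \emph{holomorphic} if its differential is the $k$-th power of a holomorphic $1$-form. By \cite{Sch18}, the differentials at a vertex $v$, not taken up to scale, depend on $\chi_v+1$ parameters if $v$ is holomorphic and on $\chi_v$ parameters otherwise. So a stratum of $Z'$ with $m$ holomorphic vertices and $N$ clusters has dimension at most $\chi+m-N$.

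A holomorphic vertex has only positive twists, so it is a cluster by itself. It is not the root, because $a\notin k\ZZ_{>0}^n$. Thus $N\geq m+1$, and $Z'$ has the expected dimension $\chi-1$. Its virtual class is therefore a combination of its irreducible components with positive coefficients. At the generic point of a component $Y$ we have $N=m+1$. This means that all vertices other than the holomorphic ones $v_1,\ldots,v_m$ belong to the root. By Lemma~\ref{lem:Q}, we have to compute $\int_YFQ$.

\textbf{Step 2}: most components contribute zero. Over a finite cover of $Y$, the curve splits into the limits $C_i$ of the vertices $v_i$ and the rest $C_0$. Each $C_i$ with $i\geq1$ remains a cluster. We factor $Q=Q_0Q_1\cdots Q_m$, where $Q_i$ is the product over the clusters contained in $C_i$. This is the class $Q$ of the space $Z'$ of $v_i$.

The other clusters depend only on the depths in $C_0$ and on the legs of $C_0$ to which each $C_i$ is attached. So $Q_0$ is pulled back from the space of differentials on $C_0$, defined like $Z'$ with the $v_i$ placed above all of $C_0$. The class $F$ is also pulled back from this space, since a holomorphic vertex carries no marking that occurs in $F$. By the description of the points of $Z'$, our cover of $Y$ maps generically finitely onto a product $Y_0\times\cdots\times Y_m$ of subvarieties of these spaces. So $\int_YFQ$ is a multiple of $\prod_{i\geq1}\int_{Y_i}Q_i$.

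By Lemma~\ref{lem:closure}, $\int_{Y_i}Q_i$ is the integral of $1/(1+k\eta)$ over a component of a stratum of holomorphic $1$-forms. If $v_i$ has genus $h$ and $r$ half-edges, this stratum has dimension $2h-2+r$. Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$ gives $\eta^{2h}=0$ on the projectivized Hodge bundle. So the integral vanishes unless $r=1$. In that case its sum over the components of the stratum is $k^{2h-1}\nu_h$.

\textbf{Step 3}: the remaining components. Now each $v_i$ is an unmarked tail. So $C_0$ is connected, and its horizontal edges, if there are any, fix the relative scales of its differentials. Hence $Y$ maps generically finitely to $\oM_{g,n}$.

By \cite[Theorem 1.2]{HS}, the push-forward of the virtual class equals, as a cycle, the sum of the loci of simple star graphs with weights $\prod_eI_e/k^m$. Such a graph has one central vertex and $m$ holomorphic vertices, and each edge joins the center to one of them. It follows that $C_0$ is generically smooth. It also follows that the remaining components, with their coefficients, push forward to the image under gluing of
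$$
\sum_{m,\mathbf h}\frac{\prod_i(2h_i-1)}{m!}\Big[\oM_{g-|\mathbf h|}(a,b_{\mathbf h})\times\prod_i\oM_{h_i}(2h_i-1)\Big].
$$
Here $\oM_g(a)$ denotes the closure of $\M_g(a)$. The $i$-th tail adds one child to the cluster $u$ to which its attaching vertex belongs. By Lemma~\ref{lem:relations}, $\theta_u=b_{h_i}\psi_{n+i}$. So $Q_0$ is the class $Q$ of the central vertex multiplied by $\prod(1+b_{h_i}\psi_{n+i})$. We conclude by Lemma~\ref{lem:closure}, since all components of the central stratum have the same dimension.
\end{proof}

\subsection{Summing over the extra poles}
For a power series $F$ in $\eta,\psi_1,\ldots,\psi_n$ we define the finite sum
$$
J^\epsilon_{g,a}(F)=\sum_{m\geq0}\frac{(-\epsilon)^m}{m!}\sum_{\mathbf h\in\ZZ_{>0}^m}\int_{Z_{g-|\mathbf h|}(a,b_{\mathbf h})}F\,\prod_{i=1}^m\gamma_{h_i}(1+b_{h_i}\psi_{n+i}).
$$
Let $a$ and $F$ be as in Proposition~\ref{prop:star}. The extra markings are poles, so the proposition applies to each term of $J^1_{g,a}(F/(1+\eta))$. By the binomial theorem, all terms with extra markings cancel, and we get
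\begin{equation}\label{eq:inverse}
\int_{\IVC_g(a)}\frac F{1+\eta}=J^1_{g,a}\Big(\frac F{1+\eta}\Big).
\end{equation}
Let $V_\epsilon(\lambda)$ be defined by \eqref{eq:V}, with $J^\epsilon_{g,b}$ in place of $\int_{Z_g(b)}$.

\begin{proposition}\label{prop:deformed}
We have $V_1(\lambda)=\widetilde W(\lambda)$.
\end{proposition}

\begin{proof}
We use the uniqueness of Birkhoff factorizations. Let
$$
T=\sum_{h\geq1}\nu_hk^{2h-2}p_{k(2h-1)}=-\sum_{h\geq1}\gamma_h\frac{\alpha_{b_h}}{b_h}.
$$
This is the second quantization of multiplication by $\tau$. Consider the following conditions on an operator $X$:
\begin{enumerate}
\item[(i)] $X=1+O(\lambda^{-1})$;
\item[(ii)] $X=U\,W(\lambda)\,e^{(\lambda-1)T}$, where $U-1$ raises the degree and has matrix entries polynomial in $\lambda$.
\end{enumerate}
At most one $X$ satisfies both. Indeed, the ratio of two solutions is polynomial in $\lambda$ and equals $1+O(\lambda^{-1})$.

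The operator $V_1$ satisfies (i) by definition. Differentiating $V_\epsilon$ in $\epsilon$ inserts one extra leg with the class
$$
1+b_h\psi=(\lambda+b_h\psi)+(1-\lambda).
$$
By \eqref{eq:rubber} and Proposition~\ref{prop:split}, the first summand gives $H_\epsilon V_\epsilon$. Here $H_\epsilon$ is a series of integrals of $\psi$-classes alone, so it is independent of $\lambda$, and it raises the degree. The second summand gives $(1-\lambda)[T,V_\epsilon]$. Hence $X_\epsilon=V_\epsilon e^{\epsilon(1-\lambda)T}$ satisfies
$$
\partial_\epsilon X_\epsilon=\big(H_\epsilon+(1-\lambda)T\big)X_\epsilon,\qquad X_0=W(\lambda).
$$
Solving this equation degree by degree proves (ii) for $V_1$.

In the variable $\log s$, the phase of \eqref{eq:wtilde} vanishes at $s=t$ together with its first derivative. Its second derivative there is $-\lambda t\,d\tilde t/dt$. So the Laplace expansion is a series in $1/(\lambda t)$ with leading term $f(t)$, and $\widetilde W$ satisfies (i). Comparing \eqref{eq:wtilde} with its special case $\tau=0$, evaluated at $\tilde t$, gives $\widetilde w=u\circ w\circ e^{(\lambda-1)\tau}$, where
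\begin{equation}\label{eq:u}
(uf)(t)=\sqrt{\frac t{\tilde t}\frac{d\tilde t}{dt}}\ \exp\Big(\tau(t)+\lambda\big(\tilde t\log(\tilde t/t)-\tilde t+\varphi(t)\big)\Big)f(\tilde t).
\end{equation}

To justify this comparison of formal series, truncate $\tau$, fix $\lambda>0$, let $f$ be a power, and integrate over $[t/2,2t]$. Laplace's method gives the asymptotic expansion of this integral as $t\to\infty$. So does the termwise integration of $e^{(\lambda-1)\tau(s)}f(s)$, expanded in $1/s$, by Euler's integral. The two expansions therefore agree. Each coefficient involves finitely many terms of $\tau$, so the truncation is harmless.

The operator $u-1$ raises the degree in $x$ and has entries polynomial in $\lambda$. Thus $\widetilde W$ satisfies (ii), with $U=\bigwedge u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strata}]
Apply Lemma~\ref{lem:matrix} to $\eta,a_1\psi_1,\ldots,a_n\psi_n$ on each space $Z_{g-|\mathbf h|}(a,b_{\mathbf h})$, and multiply by the classes at the extra legs. In the graph sums of the proof of Proposition~\ref{prop:reduction}, the extra legs are distributed freely over the vertices. Summing over them replaces each vertex integral by $J^1$. So \eqref{eq:main} holds with $J^1_{g,a}$ on the left and $V_1$ on the right. We conclude by \eqref{eq:inverse} and Proposition~\ref{prop:deformed}.
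\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
The first formula extracts the coefficient of $\prod\alpha_{-a_i}$ in the exponent of $V_1(1)=\widetilde W(1)$, which is given by \eqref{eq:inverse}.

Let $k=1$ and $a=(A,-m)$. Write $\widetilde w=\widetilde w(1)$, $\widetilde W=\widetilde W(1)$ and $y=\tilde t$. Lagrange inversion turns \eqref{eq:nu} into
$$
\log t=\log y-\sum_{g\geq1}\frac{B_{2g}(1/2)}{2g\,y^{2g}}=\Psi(y+\tfrac12).
$$
Since $\langle X\rangle=\langle\widetilde W^{-1}X\rangle$, we have
$$
\langle\alpha_A\widetilde W\alpha_{-m}\rangle^\circ=\sum_{-m<j<0}[x^j]\ \widetilde w^{-1}\,t^A\,\widetilde w\,x^{j+m}.
$$
By \eqref{eq:u}, $\widetilde w\,x^j$ is $\Gamma(y-j)$ times a factor independent of $j$. Moreover $[y^{-1}]\,\Gamma(y-j')/\Gamma(y-j+1)=\delta_{jj'}$. So the term with index $j$ equals
$$
[y^{-1}]\ t^A\,\frac{\Gamma(y-j-m)}{\Gamma(y-j+1)}.
$$
The sum of these ratios telescopes to $1/m$ times the difference of products in the statement. Dividing by $Am$ gives the result.
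\end{proof}

\appendix
\section{Polynomiality properties}

\begin{proposition}\label{prop:poly}
Fix $g$ and $n$, and let $a\in\ZZ^n$ vary with $k=|a|/\chi$ a positive integer. For a polynomial $F$ in the $\psi_i$ and the $\eta_j$, the function $\int_{Z_g(a)}F$ is polynomial in $a$ on the closure of each chamber of the hyperplanes
$$
\sum_{i\in B}a_i=km,\qquad\emptyset\neq B\subsetneq\{1,\ldots,n\},\quad0\leq m\leq\chi .
$$
The same holds for $J^1_{g,a}(F)$ when $F$ involves only $\eta$ and the $\psi_i$. By \eqref{eq:inverse}, it therefore holds for the integrals of Theorem~\ref{th:strata}.
\end{proposition}

\begin{proof}
On any type and for any leg $h$, Lemma~\ref{lem:relations} writes $\eta_j-b_h\psi_h$ as a combination of the $\delta_\Delta$. The coefficients depend only on $\chi(\Delta^+)$ and on the level of $h$. We apply Proposition~\ref{prop:split} and argue by induction on the degree in the $\eta_j$, until only $\psi$-classes remain. Their integrals vanish on disconnected types, and are polynomial in the twists on connected types \cite{Spe24}.

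Thus $\int_{Z_g(a)}F$ is a finite sum, over connected acyclic oriented graphs, of expressions
$$
\sum_IR(a,I)\prod_eI_e .
$$
Here $R$ is a fixed polynomial, and $I$ runs over the positive integer flows for which the twists at each vertex sum to $k\chi_v$. Because of the factor $\prod I_e$, we may include the nonnegative flows. For the same reason, the sum vanishes on the boundary of the cone where flows exist.

Expand the summand in products of binomial coefficients $\binom{I_e+r_e}{r_e}$. Such a product counts flows on the graph in which each edge $e$ is repeated $r_e+1$ times. These counts are unimodular vector partition functions, so they are polynomial on closed chambers \cite{Stu}. Their walls come from sets of vertices with zero total flow, and for $k>0$ they are among the stated hyperplanes.

For $J^1_{g,a}$, note that $\gamma_h$ and $b_h$ are polynomial in $k$. The walls for $(a,b_{\mathbf h})$ restrict to hyperplanes of the stated form, so the first part applies.
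\end{proof}

\end{document}
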